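\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\RX}{\,\left]-\infty,+\infty\right]}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1} \mid {#2}\big\}}
\newcommand{\To}{\rightrightarrows}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
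\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\sffamily Monotone Operators as Summands of Subdifferentials:\\
Domination and Multiplicity Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that a maximal monotone operator $A$ on $\RR^n$ whose range lies in
a compact convex set $K$ satisfies $A+B=\partial h$, where $B$ is maximal
monotone, $h$ is convex, and the range of $\partial h$ lies in $nK$.
The factor $n$ is optimal up to a factor of two.
As a consequence, the points at which a monotone operator on $\RR^n$ has
values of dimension at least $k$ can be covered by countably many d.c.\
surfaces of codimension $k$. We also prove that both statements fail in
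every infinite-dimensional separable Banach space. This settles the problem,
going back to Zaj\'{\i}\v{c}ek and Vesel\'y, of whether monotone operators
have the same exceptional sets as convex functions.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47H05, 26B25; Secondary 35J60, 46G05, 49J52.

\noindent{\bfseries Keywords:}\\
D.c.\ surface, Fenchel conjugate, Fitzpatrick function,
maximal monotone operator, multiplicity set, Perron's method,
quadratic form, subdifferential.

\section{Introduction}

The size of the set on which a monotone operator is multivalued has been
studied since Zarantonello's paper \cite{Zar}. In a separable Banach space,
Zaj\'{\i}\v{c}ek \cite{Za78} covered this set by countably many Lipschitz
hypersurfaces; see also \cite{AA} for $\RR^n$. For subdifferentials of
continuous convex functions he obtained a sharp result \cite{Za79}: the
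hypersurfaces can be taken to be graphs of differences of convex functions
(d.c.\ hypersurfaces), and every countable union of these is contained in
such an exceptional set. D.c.\ hypersurfaces generate a strictly smaller
$\sigma$-ideal than Lipschitz ones \cite{Za08}.
Vesel\'y \cite{Ve86,Ve87} narrowed the gap. He covered the exceptional set
of a monotone operator by subsets of Lipschitz hypersurfaces with ``linearly
finite convexity'', which in the plane yields d.c.\ curves. These papers
leave the following problem.
\begin{quote}
\emph{Can the set on which a monotone operator is multivalued always be
covered by countably many d.c.\ hypersurfaces?}
\end{quote}
To our knowledge, it has remained open in every separable space of dimension
at least three. (The d.c.\ coverings of Kramkov and S\^{\i}rbu \cite{KS}
concern different sets, namely the singularities of Fitzpatrick functions
and of projections onto monotone sets.)

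We prove that the answer is affirmative in $\RR^n$, in every codimension,
and negative in every infinite-dimensional separable Banach space.
Our construction parallels an idea used by Bauschke, Wang and Yao
\cite{BWY} for linear relations: the monotonicity of a linear $A$ is encoded
in the convexity of its quadratic form $q_A$, which does not see the skew
part of $A$. A nonlinear operator has no such potential, but each of its
linearizations does. We construct a single convex function that is at least
as curved as all these quadratic forms. Its slope is controlled by a trace
inequality in which the skew parts again disappear. The resulting identity
$A+B=\partial h$ goes in the direction opposite to Asplund's decomposition
\cite{Asp,BW}, which exhibits a subdifferential as a summand of $A$.

In what follows, $X$ is a real Banach space, $X^*$ is its dual, and
$\scal{\cdot}{\cdot}$ is the pairing. We identify $\RR^n$ with its dual and
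write $\BB$ for its closed Euclidean unit ball. For standard notions we refer
to \cite{Rock,RW,Si}. An operator $A\colon X\To X^*$, with graph $\gra A$,
domain $\dom A$ and range $\ran A$, is \emph{monotone} if
$\scal{x-y}{x^*-y^*}\geq0$ whenever $(x,x^*),(y,y^*)\in\gra A$. It is
\emph{maximal monotone} if, in addition, it has no proper monotone extension.
Its \emph{multiplicity sets} are
\[
\Sigma^k(A):=\menge{x\in\dom A}{\dim\spa(Ax-Ax)\geq k},\qquad k\geq1.
\]
The Fenchel conjugate, subdifferential and directional derivative of a convex
function $h$ are denoted by $h^*$, $\partial h$ and $h'(x;v)$, and $\sigma_K$
is the support function of a set $K$. Finally, suppose that $X=E\oplus F$,
where $E$ is closed and $\dim F=k$, and that each coordinate of
$\varphi\colon E\to F$ is a difference of two continuous convex functions.
Then $\menge{y+\varphi(y)}{y\in E}$ is a \emph{d.c.\ surface of codimension
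$k$}; if $k=1$, it is a \emph{d.c.\ hypersurface}.

Section~\ref{s:aux} collects auxiliary results and introduces domination.
The central estimate, for smooth operators, is proved in
Section~\ref{s:smooth}. Section~\ref{s:sum} contains the identity
$A+B=\partial h$, and Section~\ref{s:fin} applies it to multiplicity sets in
$\RR^n$. The infinite-dimensional counterexample is constructed in
Section~\ref{s:inf}. In Section~\ref{s:char}, the two halves are combined
into a characterization of finite-dimensional spaces.

\section{Auxiliary Results on Domination}\label{s:aux}

For a linear map $L\colon\RR^n\to\RR^n$, set
$L_+:=\tfrac12(L+L^*)$ and $q_L(x):=\tfrac12\scal{x}{Lx}$.

\begin{fact}\label{f:lin}
A linear map $L\colon\RR^n\to\RR^n$ is monotone if and only if $q_L$ is
convex. Moreover, $q_L=q_{L_+}$ and $\nabla q_L=L_+$.
\end{fact}
\begin{proof}
The equivalence is a special case of \cite[Proposition~2.3]{BWY}, and the
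two identities are immediate.
\end{proof}

\begin{fact}\label{f:basic}
Let $A\colon\RR^n\To\RR^n$ be maximal monotone and set $\Omega:=\inte\dom A$.
Then:
\begin{enumerate}
\item\label{basic1} $\gra A$ is closed, the values of $A$ are convex, and $A$
is locally bounded on $\Omega$. In particular, $A$ is upper semicontinuous
on $\Omega$.
\item\label{basic2} $A$ is single-valued almost everywhere in $\Omega$.
\item\label{basic3} $\Omega$ is convex and $\Omega=\inte\overline{\dom A}$.
\end{enumerate}
The analogues of \ref{basic1} and \ref{basic2} hold on an open convex set $U$
for the subdifferential of a convex function $h\colon U\to\RR$.
Every continuous monotone map $\RR^n\to\RR^n$ is maximal monotone.
\end{fact}
\begin{proof}
See \cite[Chapter~12]{RW} and \cite[Sections~24 and~25]{Rock}.
\end{proof}

The next result is classical \cite{DF}. We include a proof based on the
Fitzpatrick function \cite{Fitz},
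\[
F_A(x,x^*):=\sup_{(y,y^*)\in\gra A}
\big(\scal{x}{y^*}+\scal{y}{x^*}-\scal{y}{y^*}\big),
\]
and on Simons' minimax technique, as in \cite[Remark~6.4]{BWY}.

\begin{fact}[Debrunner-Flor]\label{f:DF}
Let $K\subset X^*$ be nonempty, convex and weak$^*$ compact, and let
$T\colon X\To X^*$ be monotone with $\ran T\subset K$. Then $T$ has a maximal
monotone extension $A$ with $\dom A=X$ and $\ran A\subset K$.
\end{fact}
\begin{proof}
Let $A$ be maximal among the monotone extensions of $T$ with range in $K$,
and fix $x\in X$. For a finitely supported probability measure $\lambda$ on
$\gra A$, with mass $\lambda_i$ at $(y_i,y_i^*)$, and for $x^*\in K$, put
$\Phi(\lambda,x^*):=\sum_i\lambda_i\scal{x-y_i}{y_i^*-x^*}$. Then
\[
\Phi\Big(\lambda,\sum_i\lambda_iy_i^*\Big)
=-\tfrac12\sum_{i,j}\lambda_i\lambda_j\scal{y_i-y_j}{y_i^*-y_j^*}\leq0.
\]
The Minimax Theorem \cite[Theorem~3.2]{Si} provides $x^*\in K$ with
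$F_A(x,x^*)-\scal{x}{x^*}=\sup_\lambda\Phi(\lambda,x^*)\leq0$. Thus
$\gra A\cup\{(x,x^*)\}$ is monotone, and $x^*\in Ax$. Hence $\dom A=X$.

Now let $(x,x^*)\in X\times X^*$ be any pair for which
$\gra A\cup\{(x,x^*)\}$ is monotone. For $d\in X$ and $y^*\in A(x+d)$, we have
$\scal{d}{x^*}\leq\scal{d}{y^*}\leq\sigma_K(d)$. Therefore $x^*\in K$, and so
$x^*\in Ax$.
\end{proof}

Let $A\colon\RR^n\To\RR^n$ be maximal monotone, let $C\subset\inte\dom A$ be
convex, and take $x\in C$ and $d\in\RR^n$. On the interval
$I_{x,d}:=\menge{t\in\RR}{x+td\in C}$, the map $s\mapsto\scal{d}{A(x+sd)}$ is
monotone and locally bounded. It is therefore single-valued outside a
countable set, and
\[
A_{x,d}(t):=\int_0^t\scal{d}{A(x+sd)}\,ds
\]
defines a convex function on $I_{x,d}$.

\begin{definition}[domination]
A function $u\colon C\to\RR$ \emph{dominates} $A$ on $C$ if
$t\mapsto u(x+td)-A_{x,d}(t)$ is convex on $I_{x,d}$ for all $x\in C$ and
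$d\in\RR^n$.
\end{definition}

When $A$ is linear, this says exactly that $u-q_A$ is convex.

\begin{lemma}\label{l:dom}
Let $A$ and $C$ be as above.
\begin{enumerate}
\item\label{dom1} If $u$ dominates $A$ on $C$ and $A-\varepsilon\Id$ is
monotone, where $\varepsilon\geq0$, then $u-\tfrac\varepsilon2\|\cdot\|^2$ is
convex on $C$.
\item\label{dom2} Domination is preserved under real-valued pointwise suprema
and under addition of convex functions.
\item\label{dom3} If every point of $C$ has a convex relative neighbourhood
on which $u$ dominates $A$, then $u$ dominates $A$ on $C$.
\item\label{dom4} Suppose that $A$ is a $C^1$ map and that $u$ is a quadratic
polynomial with Hessian $S$. If $S-DA(x)$ is monotone for every $x\in C$,
then $u$ dominates $A$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{dom1}: The function $A_{x,d}(t)-\tfrac\varepsilon2\|x+td\|^2$ is convex
in $t$.
\ref{dom2}\&\ref{dom3}: Convexity on an interval is preserved by these
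operations and is a local property.
\ref{dom4}: Differentiate twice with respect to $t$.
\end{proof}

\begin{proposition}\label{p:summand}
Let $A\colon\RR^n\To\RR^n$ be maximal monotone, and suppose that $h$ dominates
$A$ on a nonempty open convex set $U\subset\inte\dom A$. Then there is a
maximal monotone $B\colon\RR^n\To\RR^n$ such that
$(\forall x\in U)$ $\partial h(x)=Ax+Bx$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:dom}\ref{dom1}, $h$ is convex. The set $D$ of points of $U$
at which both $A$ and $\partial h$ are single-valued is dense in $U$. Put
$b:=\nabla h-A$ on $D$. Take $x,y\in D$ and $d:=y-x$. Since $A$ is upper
semicontinuous, the convex function $t\mapsto h(x+td)-A_{x,d}(t)$ has
derivative $\scal{d}{b(x)}$ at $0$ and $\scal{d}{b(y)}$ at $1$. Hence $b$ is
monotone. Let $B$ be a maximal monotone extension of $b$. By
Fact~\ref{f:basic}\ref{basic3}, $U\subset\inte\dom B$.

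On $U$, the operators $M_1:=\partial h$ and $M_2:=A+B$ are monotone and locally
bounded. They have nonempty compact convex values, and their graphs are closed
in $U\times\RR^n$. Moreover, $\nabla h(z)\in M_1z\cap M_2z$ for $z\in D$.
Given $x\in U$ and $d\in\RR^n$, choose $z_j=x+t_jd_j\in D$ with
$t_j\downarrow0$ and $d_j\to d$. Along a subsequence,
$\nabla h(z_j)\to p\in M_1x\cap M_2x$. If $x^*\in M_ix$, then
$\scal{d_j}{\nabla h(z_j)-x^*}\geq0$, whence $\scal{d}{x^*}\leq\scal{d}{p}$.
Thus $\sigma_{M_1x}(d)=\scal{d}{p}=\sigma_{M_2x}(d)$. As $d$ was arbitrary,
$M_1x=M_2x$.
\end{proof}

\section{Domination of Smooth Monotone Operators}\label{s:smooth}

A smooth monotone map is dominated on a ball by every sufficiently steep
quadratic. The aim of this section is a bound that depends only on the range
of the map. We use Perron's method and a gradient-image argument in the spirit
of the Alexandrov-Bakelman-Pucci estimate; for these classical techniques,
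see \cite[Sections~2.8 and~9.1]{GT}.

\begin{lemma}\label{l:trace}
Let $w\colon\RR^n\to\RX$ be proper, lower semicontinuous and convex, with
$w^*$ differentiable on $\RR^n$. Suppose that $\nabla w^*$ has derivative $G$
at $y$, and set $x:=\nabla w^*(y)$. Let $L$ be a linear map such that $L_+$ is
positive definite and $\tr(LG)<1$. Then there is $\theta>1$ such that, for all
$\xi$ near $0$,
\begin{equation}\label{e:touch}
w(x+\xi)\geq w(x)+\scal{\xi}{y}+\theta q_L(\xi).
\end{equation}
\end{lemma}
\begin{proof}
Write $S:=L_+$. Being the second derivative of a convex function, $G$ is
symmetric and positive semidefinite. The skew part of $L$ therefore does not
contribute to the trace, and $\tr(LG)=\tr(S^{1/2}GS^{1/2})$. Choose $\theta>1$
with $\theta\tr(LG)<1$. All eigenvalues of the positive semidefinite matrix
$S^{1/2}GS^{1/2}$ are less than $1/\theta$, so $(\theta S)^{-1}-G$ is positive
definite. By Taylor's formula, for all $v$ near $0$,
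\[
w^*(y+v)\leq w^*(y)+\scal{x}{v}+\tfrac12\scal{v}{(\theta S)^{-1}v}.
\]
Take $v:=\theta S\xi$. Since $w(x)=\scal{x}{y}-w^*(y)$, we obtain
\[
w(x+\xi)\geq\scal{x+\xi}{y+v}-w^*(y+v)
\geq w(x)+\scal{\xi}{y}+\tfrac\theta2\scal{\xi}{S\xi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:flux}
Let $K\subset\RR^n$ be compact and convex with nonempty interior, and let
$H:=\lambda K+p$, where $\lambda>0$ and $p\in\RR^n$. Suppose that
$V\colon\RR^n\to K$ is Lipschitz and that $\dive V\geq1$ almost everywhere in
$H$. Then $\lambda\leq n$.
\end{lemma}
\begin{proof}
Set $W(y):=(y-p)/\lambda$. If $\nu$ is an outer normal to $H$ at
$y\in\bdry H$, then $W(y)$ maximizes $\scal{\cdot}{\nu}$ over $K$. Hence
$\scal{V(y)}{\nu}\leq\scal{W(y)}{\nu}$. Writing $|H|$ for the volume of $H$,
the Gauss-Green theorem for Lipschitz fields \cite{EG} gives
\[
|H|\leq\int_H\dive V=\int_{\bdry H}\scal{V}{\nu}
\leq\int_{\bdry H}\scal{W}{\nu}=\frac n\lambda\,|H|.\qedhere
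\]
\end{proof}

\begin{proposition}\label{p:smooth}
Let $m\colon\RR^n\to\RR^n$ be a $C^1$ map such that $m-\varepsilon\Id$ is
monotone for some $\varepsilon>0$. Let $C:=r\BB$, where $r>0$, and let $K$ be
a compact convex set with nonempty interior such that $m(C)\subset K$. Then
there is a function $h$ that dominates $m$ on $C$ and satisfies $h(0)=0$ and
$h\leq n\sigma_K$ on $C$.
\end{proposition}
\begin{proof}
\emph{Step 1: The largest dominating function.}
Let $\mathcal S$ consist of all lower semicontinuous $u\colon C\to\RR$ that
dominate $m$ on $C$ and satisfy $u\leq n\sigma_K$ on $\bdry C$. Put
$\Lambda:=\max_{x\in C}\|Dm(x)\|$. By Lemma~\ref{l:dom}\ref{dom4},
\begin{equation}\label{e:barrier}
(\forall p\in nK)\quad
\scal{\cdot}{p}+\tfrac\Lambda2\big(\|\cdot\|^2-r^2\big)\in\mathcal S.
\end{equation}
The members of $\mathcal S$ are convex, hence bounded above by
$\max_{\bdry C}n\sigma_K$. Consequently, $w:=\sup\mathcal S$ is real-valued
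and belongs to $\mathcal S$. In view of \eqref{e:barrier},
\begin{equation}\label{e:bdry}
w=n\sigma_K\quad\text{on }\bdry C.
\end{equation}
Extend $w$ by $+\infty$ outside $C$. Lemma~\ref{l:dom}\ref{dom1} shows that $w$
is strongly convex. Thus $w^*$ is differentiable and $\nabla w^*$ is Lipschitz
\cite[Proposition~12.60]{RW}, and $\nabla w^*(y)$ is the maximizer of
$\scal{\cdot}{y}-w$ over $C$. It follows that
\[
V:=m\circ\nabla w^*\colon\RR^n\to K
\]
is Lipschitz.

\emph{Step 2: If $\nabla w^*$ is differentiable at $y$ and
$x:=\nabla w^*(y)\in\inte C$, then $\dive V(y)\geq1$.}
Let $G$ be the derivative of $\nabla w^*$ at $y$ and let $L:=Dm(x)$. Then
$\dive V(y)=\tr(LG)$ and $q_L\geq\tfrac\varepsilon2\|\cdot\|^2$. Assume to the
contrary that $\tr(LG)<1$. Take $\theta$ from Lemma~\ref{l:trace} and fix
$\theta'\in\left]1,\theta\right[$. Choose $\rho>0$ so small that
$N:=x+\rho\BB$ lies in $\inte C$, that \eqref{e:touch} holds for
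$\|\xi\|\leq\rho$, and that $\theta'L_+-Dm(z)$ is monotone for all $z\in N$.
The last requirement can be met because $Dm$ is continuous and
$(\theta'-1)L_+$ is positive definite. Take
$0<\kappa<(\theta-\theta')\varepsilon\rho^2/8$ and define
\[
Q(x+\xi):=w(x)+\scal{\xi}{y}+\theta'q_L(\xi)+\kappa.
\]
By Fact~\ref{f:lin} and Lemma~\ref{l:dom}\ref{dom4}, $Q$ dominates $m$ on $N$.
By \eqref{e:touch}, $Q(x+\xi)<w(x+\xi)$ whenever $\rho/2\leq\|\xi\|\leq\rho$.
Let $u:=\max\{w,Q\}$ on $N$ and $u:=w$ on $C\smallsetminus N$. Then $u=w$
outside $x+(\rho/2)\BB$, and Lemma~\ref{l:dom}\ref{dom2}\&\ref{dom3} yields
$u\in\mathcal S$. But $u(x)=w(x)+\kappa$, which contradicts the definition
of $w$.

\emph{Step 3: $w(0)\geq0$.}
Assume that $w(0)<0$. Fix $p\in K$ and $\eta>0$ with $\eta r\diam K<-w(0)$,
and set
\[
H:=nK+\eta(K-p)=(n+\eta)K-\eta p.
\]
For $y\in H$ and $x\in\bdry C$, \eqref{e:bdry} implies that
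\[
\scal{x}{y}-w(x)\leq\eta r\diam K<\scal{0}{y}-w(0).
\]
Hence $\nabla w^*(H)\subset\inte C$. By Step~2 and Rademacher's theorem,
$\dive V\geq1$ almost everywhere in $H$. Lemma~\ref{l:flux} now gives
$n+\eta\leq n$, which is absurd.

\emph{Step 4: Conclusion.}
The function $h:=w-w(0)$ dominates $m$ on $C$, and $h(0)=0$. By
\eqref{e:bdry} and Step~3, $h\leq n\sigma_K$ on $\bdry C$. For $x\in\bdry C$
and $t\in[0,1]$, convexity gives $h(tx)\leq th(x)\leq n\sigma_K(tx)$.
\end{proof}

\section{Summands of Subdifferentials}\label{s:sum}

\begin{theorem}[bounded range]\label{t:main}
Let $A\colon\RR^n\To\RR^n$ be maximal monotone, and let $K$ be a compact convex
set containing $\ran A$. Then there are a convex function $h\colon\RR^n\to\RR$
and a maximal monotone operator $B$ such that
\[
A+B=\partial h\qquad\text{and}\qquad\ran\partial h\subset nK.
\]
Moreover, $h(0)=0$ and $h$ dominates $A$ on $\RR^n$.
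\end{theorem}
\begin{proof}
By Fact~\ref{f:DF}, $\dom A=\RR^n$. By Fact~\ref{f:basic}, $A$ is
single-valued on a set of full measure, and its restriction $a$ to this set is
continuous. For $j\geq1$, let $\rho_j$ be a smooth probability density
supported in $j^{-1}\BB$, and set
\[
m_j:=\rho_j*a+j^{-2}\Id,\qquad K_j:=K+j^{-1}\BB.
\]
The map $\rho_j*a$ is smooth and monotone, with values in $K$. Hence
$m_j(j\BB)\subset K_j$. Proposition~\ref{p:smooth} provides a convex function
$h_j$ that dominates $m_j$ on $j\BB$, with $h_j(0)=0$ and
\[
(\forall x\in j\BB)\quad
-n\sigma_{K_j}(-x)\leq-h_j(-x)\leq h_j(x)\leq n\sigma_{K_j}(x).
\]
By \cite[Theorem~10.9]{Rock} and a diagonal argument, a subsequence of $(h_j)$
converges pointwise to a convex function $h\colon\RR^n\to\RR$. Clearly
$h(0)=0$ and $h\leq n\sigma_K$.

As $A$ is upper semicontinuous with convex values, $\dist(m_j(z),Az)\to0$ for
every $z\in\RR^n$. Fix $x,d\in\RR^n$. Then
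$\scal{d}{m_j(x+sd)}\to\scal{d}{A(x+sd)}$ for all but countably many $s$, and
the convergence is bounded on bounded intervals. Therefore
$(m_j)_{x,d}\to A_{x,d}$ pointwise. Since pointwise limits of convex functions
are convex, $h$ dominates $A$ on $\RR^n$, and Proposition~\ref{p:summand}
yields $B$.

Finally, let $y\in\partial h(x)$ and $d\in\RR^n$. For $t>0$, we have
$t\scal{d}{y}\leq n\sigma_K(x+td)-h(x)$. Dividing by $t$ and letting
$t\to+\infty$ gives $\scal{d}{y}\leq n\sigma_K(d)$. Hence $y\in nK$.
\end{proof}

The factor $n$ cannot be replaced by any number smaller than $n/2$.

\begin{example}\label{ex:sharp}
Let $K$ be the closed unit ball of the $\ell_1$-norm on $\RR^n$. There is a
maximal monotone $A$ with $\ran A\subset K$ that has the following property.
If $A+B=\partial h$, where $B$ is monotone and $h\colon\RR^n\to\RR$ is convex,
and if $\ran\partial h\subset cK+p$ with $c\geq0$ and $p\in\RR^n$, then
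$c\geq n/2$.
\end{example}
\begin{proof}
Let $u_1,\dots,u_n$ be the standard basis. Define $T0:=0$ and
\[
T(\epsilon_1,\dots,\epsilon_{l-1},t\epsilon_l,0,\dots,0):=\epsilon_lu_l
\qquad\big(1\leq l\leq n,\ \epsilon_i=\pm1,\ \tfrac12\leq t\leq1\big).
\]
If $x$ and $x'$ are such points with indices $l<l'$, then
$\scal{x-x'}{Tx}\geq-\tfrac12$ and $\scal{x'-x}{Tx'}\geq\tfrac12$. The
remaining cases being obvious, $T$ is monotone. Let $A$ be an extension given
by Fact~\ref{f:DF}, and let $B,h,c,p$ be as in the statement.

Put $Z_l:=\{-1,1\}^l\times\{0\}^{n-l}$. Take $z\in Z_{l-1}$, $b\in Bz$ and
$d=\pm u_l$. Since $\scal{d}{Tz}=0$, monotonicity gives
$\scal{d}{A(z+td)}\geq0$ and $\scal{d}{B(z+td)}\geq\scal{d}{b}$ for $t>0$.
Moreover, $d\in A(z+td)$ for $\tfrac12\leq t\leq1$. Integration over $[0,1]$
yields $h(z+d)-h(z)\geq\scal{d}{b}+\tfrac12$. Averaging over $d$ and $z$, we
see that the mean of $h$ over $Z_l$ exceeds its mean over $Z_{l-1}$ by at least
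$\tfrac12$. On the other hand, $h(z)-h(0)\leq c+\scal{z}{p}$ for $z\in Z_n$.
Averaging over $Z_n$ gives $n/2\leq c$.
\end{proof}

Boundedness of the range can be dropped by a gluing argument modelled on
Hartman's \cite{Har}.

\begin{theorem}[arbitrary range]\label{t:open}
Let $A\colon\RR^n\To\RR^n$ be maximal monotone with
$\Omega:=\inte\dom A\neq\varnothing$. Then there are a convex function
$h\colon\Omega\to\RR$ and a maximal monotone operator $B$ such that
$A+B=\partial h$ on $\Omega$.
\end{theorem}
\begin{proof}
Write $\Omega=\bigcup_{j\geq1}C_j$, where the sets $C_j$ are nonempty, compact
and convex, and $C_j\subset\inte C_{j+1}$. The restriction of $A$ to $C_j$ is
bounded, so it has a maximal monotone extension with bounded range. This
extension has the same integrals as $A$ along segments in $C_j$. By
Theorem~\ref{t:main}, some convex $h_j\colon\RR^n\to\RR$ therefore dominates
$A$ on $C_j$. For $j\geq1$, choose first $\alpha_j$ and then $\beta_j>0$ so
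large that
\[
f_j:=h_{j+2}-\alpha_j+\beta_j\dist(\cdot,C_j)
\]
is negative on $C_j$ and positive on $C_{j+2}\smallsetminus\inte C_{j+1}$.
The sum $h:=h_2+\sum_{j\geq1}\max\{0,f_j\}$ is locally finite on $\Omega$.
Near a point of $\inte C_{j+2}\smallsetminus\inte C_{j+1}$, the function $h$ is
the sum of $h_{j+2}$ and a convex function. On $\inte C_2$, it is the sum of
$h_2$ and a convex function. By Lemma~\ref{l:dom}\ref{dom2}\&\ref{dom3}, $h$
dominates $A$ on $\Omega$. It remains to use Proposition~\ref{p:summand}.
\end{proof}

\begin{corollary}
Let $\Omega\subset\RR^n$ be nonempty, open and convex, and let
$g\colon\Omega\to\RR$ be locally Lipschitz. Then $g$ is a difference of two
convex functions if and only if $\nabla g=a_1-a_2$ almost everywhere, for some
monotone maps $a_1,a_2$ defined almost everywhere in $\Omega$.
\end{corollary}
\begin{proof}
``$\Rightarrow$'': Take the gradients of the two convex functions.
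``$\Leftarrow$'': Let $A$ be a maximal monotone extension of $a_2$. Then
$\Omega\subset\inte\dom A$, and Theorem~\ref{t:open} gives a convex $h$ on
$\Omega$ such that $\nabla h-a_2$ is monotone on a set of full measure. The
same is then true of $\nabla(g+h)=a_1+(\nabla h-a_2)$. Mollifying, we see that
$g+h$ is convex.
\end{proof}

\section{Multiplicity Sets in Euclidean Space}\label{s:fin}

\begin{fact}[Zaj\'{\i}\v{c}ek]\label{f:Z}
Let $M\subset\RR^n$ and $1\leq k\leq n$. Then $M\subset\Sigma^k(\partial h)$
for some convex $h\colon\RR^n\to\RR$ if and only if $M$ can be covered by
countably many d.c.\ surfaces of codimension $k$.
\end{fact}
\begin{proof}
See \cite{Za79}. For $k=n$, the surfaces are points and the statement is
elementary.
\end{proof}

\begin{theorem}[multiplicity sets]\label{t:mult}
Let $T\colon\RR^n\To\RR^n$ be monotone. Then there is a Lipschitz convex
function $h\colon\RR^n\to\RR$ such that
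\begin{equation}\label{e:span}
(\forall x\in\dom T)\quad
\spa(Tx-Tx)\subset\spa\big(\partial h(x)-\partial h(x)\big).
\end{equation}
Consequently, for $1\leq k\leq n$, the set $\Sigma^k(T)$ can be covered by
countably many d.c.\ surfaces of codimension $k$.
\end{theorem}
\begin{proof}
For $j\geq1$, use Fact~\ref{f:DF} to find a maximal monotone $A_j$ with
$\ran A_j\subset j\BB$ whose graph contains $\gra T\cap(\RR^n\times j\BB)$.
Theorem~\ref{t:main} gives $A_j+B_j=\partial h_j$, where $h_j$ is convex and
$nj$-Lipschitz and $h_j(0)=0$. Put $\lambda_j:=2^{-j}/(nj)$ and
$h:=\sum_j\lambda_jh_j$. Then $h$ is convex and $1$-Lipschitz.

Let $x^*,y^*\in Tx$, and take $j\geq1$ with $x^*,y^*\in j\BB$. Since
$B_jx\neq\varnothing$, we have $x^*-y^*\in\partial h_j(x)-\partial h_j(x)$.
Since $h-\lambda_jh_j$ is real-valued and convex, $\partial h(x)$ contains a
translate of $\lambda_j\partial h_j(x)$. This proves \eqref{e:span}. Hence
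$\Sigma^k(T)\subset\Sigma^k(\partial h)$, and Fact~\ref{f:Z} applies.
\end{proof}

\begin{remark}
By the converse implication in Fact~\ref{f:Z}, Theorem~\ref{t:mult} is sharp:
the subsets of the sets $\Sigma^k(T)$, with $T$ monotone, are exactly the sets
covered by countably many d.c.\ surfaces of codimension $k$. Also, every
smallness property of the sets $\Sigma^k(\partial h)$ that passes to subsets
now holds for monotone operators. For instance, Alberti's theorem \cite{Alb}
shows that, for $k<n$, $\Sigma^k(T)$ is covered by countably many
$C^2$ submanifolds of dimension $n-k$, up to an $\mathcal H^{n-k}$-null set.
\end{remark}

\section{Multiplicity Sets in Infinite Dimensions}\label{s:inf}

In this section, $X$ is separable and infinite-dimensional. We combine
thickened versions of the tree in Example~\ref{ex:sharp} at infinitely many
scales. Averaging over dyadic trees is a known way of obstructing the d.c.\
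property; see Kalton, Konyagin and Vesel\'y \cite{KKV}.

Let $u_1,\dots,u_N$ be the standard basis of $\RR^N$. For $1\leq l\leq N$ and
$\epsilon=\pm1$, define the \emph{cell}
\[
D_{l,\epsilon}:=\menge{a\in\RR^N}{|a_p|<\tfrac98\text{ for }p<l,\;\;
|a_l-\epsilon|<\tfrac18,\;\;|a_p|<\tfrac18\text{ for }p>l}.
\]
The cells are open and pairwise disjoint; let $D^N$ be their union. For
$a\in D_{l,\epsilon}$, set $\mu(a):=\epsilon u_l$, and let
$\tau(a)\in\{0,1\}$ be the remainder of $l$ modulo $2$.

\begin{lemma}\label{l:cells}
$(\forall a,b\in D^N)$
$\scal{a-b}{\mu(a)-\mu(b)}\geq\tfrac12|\tau(a)-\tau(b)|$.
\end{lemma}
\begin{proof}
Let $a\in D_{l,\epsilon}$ and $b\in D_{l',\epsilon'}$, with $l\leq l'$. If
$l=l'$, the left side is nonnegative and the right side is zero. If $l<l'$,
the left side equals
\[
\epsilon(a_l-b_l)+\epsilon'(b_{l'}-a_{l'})
\geq\big(\tfrac78-\tfrac98\big)+\big(\tfrac78-\tfrac18\big)=\tfrac12.\qedhere
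\]
\end{proof}

\begin{fact}[Dvoretzky]\label{f:Dv}
For each $N\geq1$, every infinite-dimensional Banach space contains vectors
$x_1,\dots,x_N$ such that
$(\forall a\in\RR^N)$ $\tfrac12\|a\|_2\leq\|\sum_la_lx_l\|\leq\|a\|_2$.
\end{fact}
\begin{proof}
See \cite[Chapter~12]{BL}.
\end{proof}

\begin{lemma}\label{l:block}
Let $E\subset X$ be a finite-dimensional subspace, and let $Z\subset X$ be a
closed subspace of finite codimension. Then there is $\gamma\geq1$ such that,
for every $N\geq1$, there is a biorthogonal system $(x_l,x_l^*)_{l\leq N}$ in
$Z\times E^\perp$ with $\|x_l^*\|\leq\gamma$ and
$(\forall a\in\RR^N)$ $\|\sum_la_lx_l\|\leq\|a\|_2$.
\end{lemma}
\begin{proof}
Let $P$ be a continuous projection on $X$ with kernel $E$, and set
$\gamma:=2\|P\|$. Take $x_1,\dots,x_N$ from Fact~\ref{f:Dv}, applied to
$Z\cap\ran P$. Their coordinate functionals have norm at most $2$. Extend
these to $X$ with the same norm and compose with $P$.
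\end{proof}

\begin{theorem}[counterexample]\label{t:inf}
Let $k\geq1$. There are a maximal monotone $A\colon X\To X^*$, with full
domain and bounded range, and a nonempty $G_\delta$ set $M\subset\Sigma^k(A)$
such that:
\begin{enumerate}
\item\label{inf1} Every continuous convex function $h\colon X\to\RR$ is
G\^ateaux differentiable at all points of a residual subset of $M$.
\item\label{inf2} $M$ cannot be covered by countably many d.c.\ hypersurfaces.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: The blocks.}
Fix a biorthogonal system $(e_i,e_i^*)_{i\leq k}$ in $X\times X^*$. Set
$Y:=\bigcap_i\ker e_i^*$, and let $(w_j)_{j\geq1}$ be dense in $Y$. We choose
blocks $(x_{j,l},x_{j,l}^*)_{l\leq N_j}$ by induction on $j\geq1$. Apply
Lemma~\ref{l:block} with $E$ spanned by $e_1,\dots,e_k$, $w_1,\dots,w_j$ and
the vectors of the earlier blocks, and with $Z$ the subspace of $Y$ on which
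the functionals of the earlier blocks vanish. Let $\gamma_j$ be the resulting
constant. Put $c_j:=2^{-j}/\gamma_j$, pick an integer $\nu_j\geq(j/c_j)^2$, and
set
\[
N_j:=2\nu_j+1,\qquad r_j:=2^{-j}/\sqrt{N_j},\qquad s_j:=c_jr_j/4.
\]
The $j$th block is the system that Lemma~\ref{l:block} provides for $N=N_j$.
The union of all blocks is biorthogonal, and
\begin{equation}\label{e:block}
(\forall a\in\RR^{N_j})\quad
\Big\|r_j\sum_la_lx_{j,l}\Big\|\leq r_j\|a\|_2\leq2^{-j}\|a\|_\infty.
\end{equation}

\emph{Step 2: The operator.}
Define $\pi_j(y):=r_j^{-1}\big(\scal{y}{x_{j,l}^*}\big)_{l\leq N_j}$ and
\[
F:=\menge{y\in Y}{(\forall j\geq1)\;\;\pi_j(y)\in D^{N_j}}.
\]
This is a $G_\delta$ subset of $Y$, hence a Baire space, and it contains
$\sum_jr_jx_{j,1}$. For $y\in F$, abbreviate $\mu_j(y):=\mu(\pi_j(y))$ and
$\tau_j(y):=\tau(\pi_j(y))$. Let $i(j)\in\{1,\dots,k\}$ be congruent to $j$
modulo $k$, and set
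\[
z(y):=y+\sum_js_j\tau_j(y)\,e_{i(j)},\qquad
m(y):=\sum_jc_j\sum_l\scal{u_l}{\mu_j(y)}\,x_{j,l}^*.
\]
Then $\|m(y)\|\leq\sum_jc_j\gamma_j=1$. Each $\tau_j$ is locally constant on
$F$, so $z$ is continuous. As $M:=z(F)$ is the graph of a continuous map from
$F$ to $\spa\{e_1,\dots,e_k\}$, it is a $G_\delta$ subset of $X$, and $z$ is a
homeomorphism of $F$ onto $M$. Define $T$, with domain $M$, by
\[
Tz(y):=\Big\{m(y)+\sum_it_ie_i^*\;\Big|\;t\in[-1,1]^k\Big\}.
\]
Let $y,y'\in F$ and $t,t'\in[-1,1]^k$. The functionals $x_{j,l}^*$ vanish at
each $e_i$, and the $e_i^*$ vanish on $Y$. Thus Lemma~\ref{l:cells} gives
\begin{align*}
&\Big\langle z(y)-z(y'),\,m(y)-m(y')+\sum_i(t_i-t_i')e_i^*\Big\rangle\\
&\quad=\sum_jc_jr_j\scal{\pi_j(y)-\pi_j(y')}{\mu_j(y)-\mu_j(y')}
+\sum_js_j\big(t_{i(j)}-t'_{i(j)}\big)\big(\tau_j(y)-\tau_j(y')\big)\\
&\quad\geq\sum_j\big(\tfrac12c_jr_j-2s_j\big)\,|\tau_j(y)-\tau_j(y')|=0.
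\end{align*}
Hence $T$ is monotone, and its range is bounded. By Fact~\ref{f:DF}, it has a
maximal monotone extension $A$ with full domain and bounded range. Clearly
$M\subset\Sigma^k(A)$.

\emph{Step 3: Reduction of \ref{inf1}.}
Let $h\colon X\to\RR$ be continuous and convex. For
$v\in\{e_1,\dots,e_k,w_1,w_2,\dots\}$ and rational numbers $\alpha<\beta$, set
\[
F_{v,\alpha,\beta}:=\menge{y\in F}{h'(z(y);v)\geq\beta
\text{ and }h'(z(y);-v)\geq-\alpha}.
\]
These sets are closed in $F$, because $h'(\cdot\,;\pm v)$ is upper
semicontinuous. If $h$ is not G\^ateaux differentiable at $z(y)$, then
$\partial h(z(y))$ contains two distinct functionals. They differ at one of
the vectors $v$, so $y$ lies in some $F_{v,\alpha,\beta}$. It therefore
suffices to derive a contradiction from the assumption that a point $y_0$ is
interior to $F_{v,\alpha,\beta}$ relative to $F$.

\emph{Step 4: The case $v=w_p$.}
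We have $\pi_j(v)=0$ for $j\geq p$, and the cells are open. So, for small
$|t|$ and all $j$, the points $\pi_j(y_0+tv)$ and $\pi_j(y_0)$ lie in the same
cell. Hence $y_0+tv\in F_{v,\alpha,\beta}$ and $z(y_0+tv)=z(y_0)+tv$ for small
$|t|$. The convex function $t\mapsto h(z(y_0)+tv)$ is then nondifferentiable
on a whole interval, which is impossible.

\emph{Step 5: The case $v=e_i$.}
Let $h$ be $\Lambda$-Lipschitz on a neighbourhood $U$ of $z(y_0)$. Consider $j$
with $i(j)=i$, and put $\bar y:=y_0-\sum_l\scal{y_0}{x_{j,l}^*}x_{j,l}$.
For $1\leq l\leq N_j$ and $\epsilon\in\{-1,1\}^l$, define
\[
y_\epsilon:=\bar y+r_j\sum_{p\leq l}\epsilon_px_{j,p}.
\]
Then $\pi_j(y_\epsilon)=(\epsilon,0,\dots,0)\in D_{l,\epsilon_l}$, while
$\pi_{j'}(y_\epsilon)=\pi_{j'}(y_0)$ for $j'\neq j$. Hence $y_\epsilon\in F$,
and $\|y_\epsilon-y_0\|\leq3\cdot2^{-j}$ by \eqref{e:block}. So, if $j$ is
large enough, all $y_\epsilon$ lie in $F_{v,\alpha,\beta}$ and all
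$z_\epsilon:=z(y_\epsilon)$ lie in $U$. Furthermore, there is a vector
$\bar z$, independent of $l$ and $\epsilon$, such that
\begin{equation}\label{e:nodes}
z_\epsilon=\bar z+r_j\sum_{p\leq l}\epsilon_px_{j,p}+
\begin{cases}s_jv,&\text{if $l$ is odd;}\\0,&\text{if $l$ is even.}\end{cases}
\end{equation}
For $l<N_j$, the midpoint of $z_{(\epsilon,1)}$ and $z_{(\epsilon,-1)}$ is
therefore $z_\epsilon+(-1)^ls_jv$. By convexity,
\[
\tfrac12h(z_{(\epsilon,1)})+\tfrac12h(z_{(\epsilon,-1)})-h(z_\epsilon)
\geq s_j\,h'\big(z_\epsilon;(-1)^lv\big)\geq
\begin{cases}-\alpha s_j,&\text{if $l$ is odd;}\\
\beta s_j,&\text{if $l$ is even.}\end{cases}
\]
Let $H_l$ be the mean of $h(z_\epsilon)$ over $\epsilon\in\{-1,1\}^l$.
Averaging, and summing over $l=1,\dots,2\nu_j$, we obtain
\[
H_{N_j}-H_1\geq\nu_j(\beta-\alpha)s_j.
\]
On the other hand, $1$ and $N_j$ are both odd. Thus \eqref{e:nodes} and
\eqref{e:block} give $\|z_\epsilon-z_{(\epsilon_1)}\|\leq r_j\sqrt{2\nu_j}$
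for $\epsilon\in\{-1,1\}^{N_j}$, whence
$H_{N_j}-H_1\leq\Lambda r_j\sqrt{2\nu_j}$. As $s_j=c_jr_j/4$, it follows that
\[
(\beta-\alpha)j\leq(\beta-\alpha)c_j\sqrt{\nu_j}\leq4\sqrt2\,\Lambda.
\]
This is false for large $j$, and \ref{inf1} is proved.

\emph{Step 6: Proof of \ref{inf2}.}
A d.c.\ hypersurface has the form
$S=\menge{y+(\varphi(y)-\psi(y))v}{y\in E}$, where $X=E\oplus\RR v$ and
$\varphi,\psi$ are continuous and convex on $E$. The continuous convex function
$y+tv\mapsto\max\{\varphi(y),\psi(y)+t\}$ is not G\^ateaux differentiable at
any point of $S$. By \ref{inf1}, $S\cap M$ is meager in $M$. Since $M$ is a
nonempty Baire space, countably many such sets cannot cover it.
\end{proof}

\section{Characterization of Finite-Dimensional Spaces}\label{s:char}

We can now give the complete answer to the problem stated in the introduction.

\begin{theorem}
For a separable Banach space $X\neq\{0\}$, the following statements are
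equivalent.
\begin{enumerate}
\item\label{c1} $X$ is finite-dimensional.
\item\label{c2} For every maximal monotone $A\colon X\To X^*$ with bounded
range, there are a monotone operator $B$ and a continuous convex function
$h\colon X\to\RR$ such that $A+B=\partial h$.
\item\label{c3} For every monotone $T\colon X\To X^*$, there is a continuous
convex function $h\colon X\to\RR$ such that
$\Sigma^1(T)\subset\Sigma^1(\partial h)$.
\item\label{c4} For every monotone $T\colon X\To X^*$, the set $\Sigma^1(T)$
can be covered by countably many d.c.\ hypersurfaces.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements \ref{c2}--\ref{c4} are invariant under linear isomorphisms, so
\ref{c1} implies them by Theorems~\ref{t:main} and~\ref{t:mult}.
Conversely, suppose that $X$ is infinite-dimensional, and take $A$ from
Theorem~\ref{t:inf} with $k=1$. Then \ref{c3} and \ref{c4} fail for $T=A$.
An identity $A+B=\partial h$ as in \ref{c2} would force $\dom B=X$ and hence
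$\Sigma^1(A)\subset\Sigma^1(\partial h)$. Therefore \ref{c2} fails as well.
\end{proof}

\end{document}
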